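# Leaf superposition for integer rectifiable currents in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Crippa and LeFloch proved that a positive integer rectifiable cycle in $\mathbb R^n\times\mathbb R$ is a sum of completed graphs of ordered $BV$ functions. We extend the decomposition into ordered $BV$ leaves to $\mathbb R^n\times\mathbb R^m$, with a variation estimate whose constant is sharp. The leaves can be completed to cycles if the slices are of class $W^{1,\min(n,m)}$. For $n,m\ge2$ no smaller exponent suffices, and completion is impossible for a generic cycle of degree at least two. As an application we answer a question of Parusiński and Rainer on roots of polynomials.

## 1. Introduction

Let $\Omega\subset\mathbb R^n_x$ be open and connected. Write $dx=dx^1\wedge\dots\wedge dx^n$ and $\mathbf p(x,y)=x$. A *positive cycle* is an integer rectifiable $n$-current $T$ in $\Omega\times\mathbb R^m_y$ such that
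$$\partial T=0,\qquad T\llcorner dx\ge0,\qquad \|T\|(K\times\mathbb R^m)<\infty\quad\text{for compact }K\subset\Omega .$$
A current $V$ is *vertical* if $V\llcorner dx=0$.

As recalled in §2, $T\llcorner dx=\mathcal L^n\otimes T_x$, where the slices $T_x$ lie in the metric space
$$\mathcal A_N=\Big\{\sum_{i=1}^N\delta_{a_i}:a_i\in\mathbb R^m\Big\},\qquad W\Big(\sum\delta_{a_i},\sum\delta_{b_i}\Big)=\min_{\varsigma\in S_N}\sum_i|a_i-b_{\varsigma(i)}|.$$
The integer $N$ is the *degree* of $T$. We write $\mathcal P_N(\Omega)$ for the set of positive cycles of degree $N\geq 1$. The elements of $\mathcal P_1(\Omega)$ are, locally, the Cartesian currents of [GMS].

### Known results

Ambrosio, Crippa and LeFloch [ACL] treat $m=1$ and $\Omega=\mathbb R^n$. They prove that $T$ is the sum, without cancellation of mass, of the completed graphs of unique functions $u_1\le\dots\le u_N$ in $BV_{\rm loc}$. Their proof relies on the order of $\mathbb R$. I know of no extension to $n,m\ge2$. The closest results are the following.

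* The unordered map $x\mapsto T_x$ is of metric bounded variation [AK]. Conversely, the graph $G_f$ of a Lipschitz map $f:\Omega\to\mathcal A_N$ is a positive cycle (Almgren; see [DS, §§1–2]).
* $BV$ maps lift through coverings of compact manifolds [DI, IL, CO]; see also [CCGM] for $O(d)\to O(d)/G$. Ignat and Lamy [IL] found the optimal constant $1+2/\pi$, for the directionally averaged variation, for $S^{m-1}\to\mathbb{RP}^{m-1}$. These results do not cover the branched map $(\mathbb R^m)^N\to\mathcal A_N$.
* Parusiński and Rainer [PR2] constructed $BV$ labellings of the roots of polynomials with sufficiently smooth coefficients, using resolution of singularities.

### New results

For $u\in BV_{\rm loc}(\Omega;\mathbb R^m)$, let $G_u$ denote integration over the positively oriented graph of $u$ above its points of approximate differentiability. Let $\sigma$ be the uniform probability on $S^{m-1}$. For a unit vector $\xi\in\mathbb R^n$ put
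$$\Lambda_\xi=\big(T\llcorner(dy^\alpha\wedge\iota_\xi dx)\big)_{\alpha=1}^m,\qquad \mu_\xi=\mathbf p_\#|\Lambda_\xi|\le\mathbf p_\#\|T\|.$$
For a Lipschitz graph with branches $f_l$, one has $\mu_\xi=\sum_l|\partial_\xi f_l|\,\mathcal L^n$.

**Theorem 1 (leaves in every codimension).** Let $n,m\ge1$ and $T\in\mathcal P_N(\Omega)$. For $\sigma$-a.e. $e$ there are unique maps $u^e_1,\dots,u^e_N\in BV_{\rm loc}(\Omega;\mathbb R^m)$ such that
$$e\cdot u_1^e\le\dots\le e\cdot u_N^e,\qquad T=\sum_{j=1}^N G_{u_j^e}+V\quad\text{with $V$ vertical.}$$
Moreover $\|T\|=\sum_j\|G_{u^e_j}\|+\|V\|$. For every unit vector $\xi$ and every open $A\subset\Omega$,
$$\int\sum_{j=1}^N|D_\xi u_j^e|(A)\,d\sigma(e)\le c_N\,\mu_\xi(A),\qquad c_N=1+\frac2\pi(N-1).\tag{1}$$
If $m=1$, one can replace $c_N$ by $1$.

A *labelling* of $T$ is any family of maps $u_j$, ordered or not, with $T_x=\sum_j\delta_{u_j(x)}$ a.e.

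**Proposition 2 (sharpness).**

1. For $m\ge2$ and all $n,N$, the constant $c_N$ in (1) is optimal.
2. For $n=m=N=2$, the constant $c_2$ is optimal even among arbitrary labellings.
3. For $n=m=2$ and $N=2^q$, there is a positive cycle $T$ over $U=(0,1)^2$ all of whose $BV$ labellings satisfy $\sum_j|Du_j|(U)\ge c\sqrt{\log N}\,\mathbb M(T)$. Here $c>0$ is absolute.

In [ACL] the vertical part $V$ is shared among the leaves so that each becomes a cycle. We determine when this remains possible.

A *closed part* of $T\in\mathcal P_N(\Omega)$ over a connected open set $U\subset\Omega$ is a current $R\in\mathcal P_d(U)$ with $0<d<N$ and $R_x\le T_x$ for a.e. $x\in U$. The vertical part of $R$ need not be related to that of $T$.

We write $f\in W^{1,p}_{\rm loc}(\Omega;\mathcal A_N)$ if there is $g\in L^p_{\rm loc}$ such that, for every Lipschitz $F:\mathcal A_N\to\mathbb R$, we have $F\circ f\in W^{1,p}_{\rm loc}$ and $|\nabla(F\circ f)|\le{\rm Lip}(F)\,g$.

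**Theorem 3 (the critical exponent).** Let $k=\min(n,m)$.

(a) Let $T\in\mathcal P_N(\Omega)$. Suppose that $k=1$, or that $x\mapsto T_x$ is in $W^{1,k}_{\rm loc}$. Then for $\sigma$-a.e. $e$ we have $T=T_1+\dots+T_N$, where $T_j\in\mathcal P_1(\Omega)$ has slices $\delta_{u_j^e(x)}$.

(b) Let $k,N\ge2$. There is a continuous map $f:\mathbb R^n\to\mathcal A_N$, locally Lipschitz outside the origin and in $W^{1,p}_{\rm loc}$ for every $p<k$, whose graph is a positive cycle with no closed part over any connected neighbourhood of the origin.

So for $N\ge2$, **every positive cycle of degree $N$ is a sum of $N$ Cartesian currents if and only if $\min(n,m)=1$.** For $m=1$ a Cartesian current is determined by its slices [ACL, §3.1], so Theorems 1 and 3(a) recover the decomposition of [ACL].

Give $\mathcal P_N(\Omega)$ the metric $\sum_i2^{-i}\min\{1,\|T-T'\|(K_i\times\mathbb R^m)\}$, where $(K_i)$ is a compact exhaustion of $\Omega$. It is complete, because limits in mass of integer rectifiable currents are integer rectifiable.

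**Theorem 4 (generic indecomposability).** Let $n,m,N\ge2$. The cycles that have no closed part over any connected open subset of $\Omega$ form a dense $G_\delta$ in $\mathcal P_N(\Omega)$.

Parusiński and Rainer [PR2, §1.4] point out that their $BV$ bound is not scale invariant and that their order of differentiability is not sharp. They ask for better bounds under weaker assumptions. The method of Theorem 1 provides them.

**Corollary 5.** Let $\Omega$ be a bounded Lipschitz domain and $a_1,\dots,a_N\in C^{N-1,1}(\overline\Omega;\mathbb C)$. The roots of $Z^N+\sum_ja_jZ^{N-j}$ have a parametrization $\lambda\in SBV(\Omega;\mathbb C^N)$ with
$$\|\lambda\|_{BV(\Omega)}\le C(N,\Omega)\max_j\|a_j\|_{C^{N-1,1}(\overline\Omega)}^{1/j}.$$

Averaging over the position of a cut is an idea from [DI, M, IL]. The construction in §6 builds on the periodic cavitation of Ball and Murat [BM]. We use standard facts on currents from [F] and on $BV$ functions from [AFP].

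## 2. Slices

Let $T=(M,\theta,\tau)$ be a positive cycle, with carrier $M$, multiplicity $\theta$ and orientation $\tau$. Put
$$M^{\rm gr}=\{\langle\tau,dx\rangle>0\},\qquad T^{\rm gr}=T\llcorner M^{\rm gr},\qquad T^{\rm v}=T-T^{\rm gr}.$$
By the area formula, $T^{\rm v}$ is carried by $Z\times\mathbb R^m$ for a Lebesgue null set $Z$, and
$$T\llcorner dx=\theta\langle\tau,dx\rangle\,\mathcal H^n\llcorner M^{\rm gr}=\mathcal L^n\otimes T_x,\qquad T_x=\sum_{(x,y)\in M^{\rm gr}}\theta(x,y)\,\delta_y .$$
Two rectifiable sets have the same tangent planes a.e. on their intersection. A non-vertical plane has only one positive orientation. Hence, for integer rectifiable $R$,
$$0\le R\llcorner dx\le T\llcorner dx\ \Longrightarrow\ R^{\rm gr}=(M^{\rm gr},\theta_R,\tau)\ \text{ with integer }0\le\theta_R\le\theta.\tag{2}$$

Let $\psi\in C_c^\infty(\Omega)$, and let $\phi:\mathbb R^m\to\mathbb R$ be smooth, bounded and $1$-Lipschitz. We may test $\partial T=0$ with $\psi(x)\phi(y)\,\iota_\xi dx$, by a cutoff in $y$ and the mass assumption. This gives
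$$\int\langle T_x,\phi\rangle\,\partial_\xi\psi\,dx=-\int\psi\,\nabla\phi\cdot d\Lambda_\xi .$$
Taking $\phi=1$ shows that $T_x(\mathbb R^m)$ is a.e. equal to a constant $N$. For general $\phi$ we get
$$|D_\xi\langle T_x,\phi\rangle|\le\mu_\xi.\tag{3}$$

The function $x\mapsto\langle T_x,|y|\rangle$ is locally integrable. To see this, take $\phi_R=R\tanh(\sqrt{1+|y|^2}/R)$. On a ball $B\Subset\Omega$ the functions $\langle T_x,\phi_R\rangle$ have uniformly bounded variation, and they are uniformly bounded on a fixed subset of positive measure. By Poincaré's inequality they are bounded in $L^1(B)$. Now let $R\to\infty$.

**Lemma 6.** Let $f:\Omega\to\mathcal A_N$ be measurable. Let $\mu$ be a Radon measure with $|D_\xi\langle f,\phi\rangle|\le\mu$ for all $\phi$ as above. Then, for Borel $A\Subset\Omega$ and $0<t<{\rm dist}(A,\partial\Omega)$,
$$\int_AW(f(x+t\xi),f(x))\,dx\le\int_0^t\mu(A+s\xi)\,ds .$$

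*Proof.* With $|\langle f(x+t\xi)-f(x),\phi\rangle|$ as the integrand on the left, this is the usual translation estimate. By Kantorovich duality and separability, $W(S,S')=\sup_i|\langle S-S',\phi_i\rangle|$ for a fixed sequence $(\phi_i)$. Partition $A$ according to which of $\phi_1,\dots,\phi_r$ gives the largest value. Add the estimates on the pieces and let $r\to\infty$. ∎

## 3. Ordered leaves

For $e\in\mathbb R^m$ and $S\in\mathcal A_N$, list the points of $S$ as $s_1^e(S),\dots,s_N^e(S)$ in increasing order of $e\cdot y$, breaking ties lexicographically. These maps are Borel in $(e,S)$. They are discontinuous when $m,N\ge2$, but they are Lipschitz on average.

**Lemma 7.** For all $S,S'\in\mathcal A_N$,
$$\int\sum_j|s_j^e(S)-s_j^e(S')|\,d\sigma(e)\le c_NW(S,S').$$
For $m=1$ this holds with constant $1$.

*Proof.* Moving one point at a time along an optimal matching, we reduce to
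$$S=\delta_b+\sum_{i=2}^N\delta_{a_i},\qquad S'=\delta_{b'}+\sum_{i=2}^N\delta_{a_i},\qquad b\ne b'.$$
Put $b_t=(1-t)b+tb'$. Discard the null set of directions $e$ orthogonal to a nonzero difference of two of the points $b,b',a_i$.

To pass from the ordered list of $S$ to that of $S'$, slide the entry $b_t$ from $b$ to $b'$. Exchange it with its neighbour $a_i$ whenever $e\cdot b_t$ passes $e\cdot a_i$. For each $i$ this happens at most once, at a time $t_i$. Therefore
$$\sum_j|s_j^e(S)-s_j^e(S')|\le|b-b'|+2\sum_{i=2}^NX_i(e),$$
where $X_i=|b_{t_i}-a_i|$ if the exchange occurs and $X_i=0$ otherwise.

If $b-a_i$ and $b'-a_i$ are linearly dependent, then $X_i=0$. This is always the case for $m=1$.

Otherwise, in the plane they span, write the segment joining them in polar form $r=r(\vartheta)$, $\vartheta\in I$, with $|I|<\pi$. The hyperplane $e^\perp$ meets this plane in a uniformly distributed line. Hence
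$$\int X_i\,d\sigma=\frac1\pi\int_Ir\,d\vartheta\le\frac1\pi\int_I\sqrt{r^2+r'^2}\,d\vartheta=\frac{|b-b'|}\pi .\qquad∎$$

Let $f:\Omega\to\mathcal A_N$ be measurable with $\langle f,|y|\rangle\in L^1_{\rm loc}$, and let $A\Subset\Omega$ be open. Difference quotients converge in distributions, and total variation is lower semicontinuous. So Fatou's lemma and Lemma 7 give
$$\int\sum_j|D_\xi(s_j^e\circ f)|(A)\,d\sigma(e)\le c_N\liminf_{t\downarrow0}\frac1t\int_AW(f(x+t\xi),f(x))\,dx.\tag{4}$$

**Proof of Theorem 1.** Put $u_j^e(x)=s_j^e(T_x)$. These maps are locally integrable by §2. Combining (3), Lemma 6 and (4), and exhausting $A$ from inside, we obtain (1). Apply (1) to the coordinate directions and to an exhaustion of $\Omega$. This shows that $u_j^e\in BV_{\rm loc}$ for a.e. $e$.

Almost all of $\Omega$ is a countable disjoint union of bounded Borel sets on which $u_j^e$ is Lipschitz. Applying (2) to the graphs over these sets gives $G_{u_j^e}=(M^{\rm gr},\theta_j,\tau)$ with $\theta_j\in\{0,1\}$. Since $\sum_j\delta_{u_j^e(x)}=T_x$, we have $\sum_j\theta_j=\theta$ a.e. on $M^{\rm gr}$. This proves the decomposition and the additivity of mass, with $V=T^{\rm v}$.

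By Fubini's theorem, for a.e. $e$ the map $y\mapsto e\cdot y$ is injective on ${\rm spt}\,T_x$ for a.e. $x$. For such $e$ the ordered labelling is unique. ∎

**Proof of Corollary 5.** Let $H=\max_j\|a_j\|_{C^{N-1,1}}^{1/j}$. By Whitney's theorem, extend each $a_j$ with comparable norm to a cube containing $\overline\Omega$ in its interior. Let $f(x)\in\mathcal A_N$ be the unordered roots. They are bounded by $CH$.

On each segment crossing the cube parallel to an axis, the roots admit a continuous parametrization. By [PR1, Theorem 1], each continuous root on such a segment is absolutely continuous, and its derivative has $L^1$ norm at most $CH$. By Fubini's theorem, for coordinate directions $\xi$ and small $t$,
$$\int_\Omega W(f(x+t\xi),f(x))\,dx\le CHt.$$
So (4) provides a direction $e$ for which $\lambda_j=s_j^e\circ f$ satisfies the required bound.

On almost every line parallel to an axis, $\lambda_j$ agrees at each continuity point with one of finitely many absolutely continuous functions. Its Cantor part therefore vanishes [AFP, Proposition 3.92 and Theorem 3.108]. ∎

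## 4. Proof of Proposition 2

**Part 1.** Let $T$ be the sum of the graphs of $w(x)=(\cos x_1,\sin x_1,0,\dots,0)$ and of $N-1$ distinct constants $a_i$ with $|a_i|<\varepsilon$. Take $A=(0,2\pi)\times(0,1)^{n-1}$ and $\xi=(1,0,\dots,0)$. Then $\mu_\xi(A)=2\pi$.

For a.e. $e$, the function $e\cdot w$ crosses each of the distinct levels $e\cdot a_i$ twice. At each crossing two leaves jump by at least $1-\varepsilon$. Thus
$$\sum_j|D_\xi u_j^e|(A)\ge2\pi+4(N-1)(1-\varepsilon).$$
Let $\varepsilon\to0$.

For the other two parts we use an observation from [IL, §2]. Suppose that on a planar annulus of width $\ell$, a $BV$ map $u$ takes its values among finitely many locally smooth branches. Suppose these stay at mutual distance at least $d$, and none returns to itself after one turn. Then $u$ must jump on almost every concentric circle. By slicing in polar coordinates [AFP, §3.11],
$$\mathcal H^1(J_u)\ge\ell,\qquad |u^+-u^-|\ge d\ \text{ on }J_u.\tag{5}$$

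Let $\pm v$ be the $\mathbb Z^2$-periodic Lipschitz two-valued map given on $[-\frac12,\frac12]^2$ by $\pm\rho(r)e^{i\vartheta/2}$. Here $\rho$ is piecewise linear, compactly supported in $(0,\frac12)$, and equal to $1$ on $[\frac18,\frac14]$.

**Part 2** (the example of [IL]). Let $T$ be the graph of $\pm v$ and $A=\{\frac18<r<\frac14\}$. For every $\xi$ one computes $\mu_\xi(A)=\frac12$.

For any $BV$ labelling, the absolutely continuous parts contribute $\frac12$ to $\sum_j|D_\xi u_j|(A)$. By (5), the jump parts contribute on average over $\xi\in S^1$ at least $2\cdot2\cdot\frac18\cdot\frac2\pi=\frac1\pi$. So $\sum_j|D_\xi u_j|(A)\ge c_2\mu_\xi(A)$ for some $\xi$.

**Part 3.** For integers $h_1,h_2,\dots$ let $f_q$ be the $2^q$-valued Lipschitz map with values $\sum_{i\le q}\pm v(h_ix)/h_i$. Put
$$\Gamma_q=\inf\{|D^su|(U):u\in BV(U;\mathbb R^2),\ u(x)\in{\rm spt}f_q(x)\text{ a.e.}\}.$$
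Fix $h_1,\dots,h_q$. We claim that $\liminf\Gamma_{q+1}\ge\Gamma_q+\frac14$ as $h=h_{q+1}\to\infty$.

Suppose the lower limit is finite, and take almost minimizers $u_h$ along a sequence realizing it. Their values and approximate gradients are bounded independently of $h$. Along a subsequence, $u_h\to u$ in $L^1$ and $|D^su_h|\rightharpoonup\lambda$, where $u$ is admissible for $\Gamma_q$. Since $|Du|\le\lambda+C\mathcal L^2$, the singular part of $\lambda$ has mass at least $\Gamma_q$.

Outside finitely many circles, the branches of $f_q$ are locally real analytic. So almost every point has a neighbourhood in which any two branches either coincide or stay a positive distance apart. In such a neighbourhood, for large $h$, (5) applies with $\ell=1/(8h)$ and $d=2/h$ in each period cell of area $h^{-2}$. Hence $\lambda\ge\frac14\mathcal L^2$, and the claim follows.

Choose the $h_i$ successively so that $\Gamma_q\ge q/5$. Let $T$ be the graph of $f_q$ with all values multiplied by $q^{-1/2}$. Every $BV$ labelling of $T$ has $\sum_j|Du_j|(U)\ge N\sqrt q/5$. By orthogonality of the signs, the squared gradients of the branches have sum at most $CN$. Therefore $\mathbb M(T)\le CN$. ∎

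We do not determine the exact growth in $N$ of the best constant for arbitrary labellings.

## 5. Proof of Theorem 3(a)

It suffices to show that, for a.e. $e$, each $u_j^e$ is an $L^1_{\rm loc}$ limit of maps whose graphs are cycles with locally uniformly bounded cylindrical mass. The Federer–Fleming compactness theorem then yields $T_j\in\mathcal P_1(\Omega)$ with slices $\delta_{u_j^e}$. The remainder $T-\sum_jT_j$ is a vertical cycle, which we add to $T_1$.

If $k=1$, the area element of a graph is at most $1+|\nabla u|$, so mollification of $u_j^e$ works.

Now suppose $f(x)=T_x$ is in $W^{1,k}_{\rm loc}$, with $g$ as in the definition. We mollify in the *direction* $e$ rather than in $x$. Fix $j$ and let $B$ be the unit ball of $\mathbb R^m$. For $e\in B$ and $0<\varepsilon<1$ put
$$F(S)=\frac1{|B_\varepsilon|}\int_{B_\varepsilon(e)}s_j^z(S)\,dz,\qquad u^{e,\varepsilon}=F\circ f.$$
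Below, $C$ depends only on $n,m,N$.

**Increments of $F$.** Let $S=\sum\delta_{a_i}$ and $S'=\sum\delta_{a_i'}$ be optimally matched, and put $\Delta=W(S,S')$. For $z\in B_\varepsilon(e)$ let $i,l$ be the least indices with $s_j^z(S)=a_i$ and $s_j^z(S')=a_l'$.

The $j$-th smallest of $N$ numbers is $1$-Lipschitz for the supremum norm. Since $|z|\le2$, we get $|z\cdot(a_l'-a_i)|\le2\Delta$, and hence $|z\cdot(a_l-a_i)|\le4\Delta$.

If $a_l\ne a_i$, this confines $z$ to a slab of half-width $4\Delta/|a_l-a_i|$ normal to $v_{il}=(a_l-a_i)/|a_l-a_i|$. The slab occupies a fraction at most $C\Delta/(\varepsilon|a_l-a_i|)$ of $B_\varepsilon(e)$. Averaging the identity $a_l'-a_i=(a'_l-a_l)+(a_l-a_i)$ over $z$ gives
$$F(S')-F(S)=b+\sum_{a_i\ne a_l}t_{il}v_{il},\qquad|b|\le\Delta,\quad0\le t_{il}\le C\Delta/\varepsilon.\tag{6}$$
Moreover $t_{il}=0$ if $|e\cdot v_{il}|>\varepsilon+4\Delta/|a_l-a_i|$.

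In particular $F$ is Lipschitz, so $u^{e,\varepsilon}\in W^{1,k}_{\rm loc}$. Its graph is a cycle, since all minors converge in $L^1_{\rm loc}$ under smooth approximation in $W^{1,k}_{\rm loc}$.

**Area of the graph.** Apply Lemma 6 with $\mu=g\mathcal L^n$. Along a suitable sequence $t\to0$, for a.e. $x$ and each coordinate direction $\xi$, we have
$$\limsup W(f(x+t\xi),f(x))/t\le g(x),$$
and the difference quotients of $u^{e,\varepsilon}$ converge. By (6), each partial derivative of $u^{e,\varepsilon}$ at $x$ has the form
$$b+\sum_{|e\cdot v_{il}|\le\varepsilon}t_{il}v_{il},\qquad|b|\le g(x),\quad|t_{il}|\le Cg(x)/\varepsilon .$$
The unit vectors $v_{il}$ depend only on $f(x)$.

The minors of the gradient are components of wedge products of at most $k$ partial derivatives. So the area element $\mathsf a_{e,\varepsilon}$ of the graph satisfies
$$\mathsf a_{e,\varepsilon}(x)\le C(1+g(x)^k)\sum_{q=0}^k\ \sum_{v_1,\dots,v_q\in\{v_{il}\}}\varepsilon^{-q}\,|v_1\wedge\dots\wedge v_q|\prod_{r=1}^q\mathbf 1_{\{|e\cdot v_r|\le\varepsilon\}}.$$
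For linearly independent $v_1,\dots,v_q$, the set of $e\in B$ on which the last product is nonzero has measure at most $C\varepsilon^q/|v_1\wedge\dots\wedge v_q|$. Therefore
$$\int_B\mathsf a_{e,\varepsilon}(x)\,de\le C(1+g(x)^k)\quad\text{for a.e. }x,\tag{7}$$
uniformly in $\varepsilon$.

**The limit.** The map $u^{e,\varepsilon}(x)$ is a mollification in $e$ of the locally integrable map $(e,x)\mapsto s_j^e(f(x))$. So along a sequence $\varepsilon\to0$, for a.e. $e\in B$, we have $u^{e,\varepsilon}\to u_j^{e/|e|}$ in $L^1_{\rm loc}(\Omega)$.

Choose a continuous $\omega>0$ with $\int_\Omega\omega(1+g^k)<\infty$. By (7) and Fatou's lemma, $\liminf_\varepsilon\int_\Omega\omega\,\mathsf a_{e,\varepsilon}<\infty$ for a.e. $e$. A further subsequence is the required approximation. ∎

## 6. The obstruction to closing the leaves

From now on $k=\min(n,m)\ge2$ and $N\ge2$. Let $\mathcal S(T,U,L)$ be the set of closed parts of $T$ over $U$ with mass at most $L$. It depends only on the slices of $T$ over $U$. If it is empty, it is also empty for every larger $U$.

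**Lemma 8.** Let $T_h,T\in\mathcal P_N(U)$ with $T_h\llcorner dx\rightharpoonup T\llcorner dx$. Let $R_h\in\mathcal S(T_h,U,L)$ have degree $d$. Then a subsequence of $R_h$ converges to some $R\in\mathcal S(T,U,L)$ of degree $d$.

*Proof.* By Federer–Fleming compactness, a subsequence converges to an integer rectifiable cycle $R$ with $\mathbb M(R)\le L$ and $0\le R\llcorner dx\le T\llcorner dx$. Let $d'$ be its degree. Apply lower semicontinuity on a cylinder to the positive measures $R_h\llcorner dx$ and $(T_h-R_h)\llcorner dx$. This gives $d'\le d$ and $N-d'\le N-d$. ∎

The idea of the construction is to concentrate the Jacobian of each sheet in small cavities, and there to share it equally among all $N$ sheets. A closed part of degree $d$ then receives the fraction $d/N$ of the Jacobian of every old sheet. Before the operation it received the fraction $0$ or $1$. It must pay for the difference with vertical mass, and these payments add up under iteration.

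We first work over $Q=[0,1]^k$, with values in $Q\subset\mathbb R^k\subset\mathbb R^m$. Cubes and boxes are closed and parallel to the axes. For a cube $P$ and a box $\Sigma$, let $a_{P,\Sigma}:P\to\Sigma$ be the affine bijection with positive diagonal derivative.

**Lemma 9 (sharing a cavity).** Cut a box $\Sigma\subset Q$ into $N$ congruent slabs $\Sigma_i$. Let $D$ be a cube and $D'$ the concentric cube of half the side. Let $\gamma:\partial D\to\partial\Sigma$ be Lipschitz of degree one, and let $c_2,\dots,c_N\in Q$. Then there is a Lipschitz map $D\to\mathcal A_N$, with all points in $Q$, such that:

* it equals $\delta_\gamma+\sum_{i\ge2}\delta_{c_i}$ on $\partial D$;
* it equals $\sum_i\delta_{a_{D',\Sigma_i}}$ on $D'$;
* over $D\setminus D'$ its points lie in a fixed $\mathcal L^k$-null set.

*Proof.* Let $K=\bigcup_i\partial\Sigma_i$ and fix $c\in K$. In $K$, the map $\gamma$ is homotopic to a map $\gamma'$ with the following two properties. First, $\gamma'=c$ outside $N$ disjoint discs in $\partial D$. Second, the map $\gamma_i$, equal to $\gamma'$ on the $i$-th disc and to $c$ elsewhere, is homotopic in $K$ to $a_{D,\Sigma_i}|_{\partial D}$.

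For $k=2$ this holds because the boundary loop of $\Sigma$ is a product of conjugates of the boundary loops of the $\Sigma_i$, each occurring once. For $k\ge3$, the set $K$ is homotopy equivalent to a wedge of $(k-1)$-spheres. The assertion then follows from the Hurewicz theorem and the identity $[\partial\Sigma]=\sum_i[\partial\Sigma_i]$ in $H_{k-1}(K)$. Since $K$ is a finite polyhedron, all maps and homotopies can be taken Lipschitz.

Deform $\gamma$ to $\gamma'$, and move each $c_i$ to $c$ along a segment. As in the Eckmann–Hilton argument,
$$\delta_{\gamma'}+(N-1)\delta_c=\sum_{i=1}^N\delta_{\gamma_i}.$$
Now deform each $\gamma_i$ to $a_{D,\Sigma_i}|_{\partial D}$. Place these homotopies on successive concentric shells of $D\setminus D'$. Their points lie in the union of $K$ and finitely many segments. ∎

A Lipschitz $N$-valued map splits into Lipschitz branches $f_l$ on the pieces of a countable measurable partition [DS, Lemma 1.1]. Fix $p\in[k-1,k)$ and put
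$$E(f;X)=\int_X\sum_l\|\nabla f_l\|^p,$$
using the operator norm.

Let $f^0=\sum_l\delta_{a_{Q,Q_l}}$, where $Q_1,\dots,Q_N$ are congruent slabs of $Q$. A *model* is a Lipschitz map $f:Q\to\mathcal A_N$ with points in $Q$, equal to $f^0$ on $\partial Q$, together with a finite family of disjoint *active* cubes. We require the following.

* **(M1)** On each active cube $P$, we have $f=\sum_l\delta_{a_{P,\Sigma_{P,l}}}$. The boxes $\Sigma_{P,1},\dots,\Sigma_{P,N}$ have disjoint interiors and equal volumes. Moreover $\sum_{P,l}|\Sigma_{P,l}|=1$.
* **(M2)** Outside the union $A_f$ of the active cubes, $\det\nabla f_l=0$ a.e. for all $l$.

The map $f^0$ is a model, with active cube $Q$. For any model, the determinants have total integral $1$, and all other minors have order at most $k-1\le p$. Hence
$$\mathbb M(G_f)\le C(1+E(f;Q)).\tag{8}$$

**Proposition 10.** There is $C=C(k,N,p)$ such that for every $L$ some model $f$ satisfies $E(f;Q)\le C$ and $\mathcal S(G_f,U,L)=\emptyset$, where $U=(0,1)^k$.

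*Proof.* **Step 1: refining a model.** Fix distinct points $z_1,\dots,z_N\in U$. Choose locally Lipschitz maps $\phi_l:Q\setminus\{z_l\}\to\partial Q$ such that $\phi_l$ is the identity on $\partial Q$, is the radial projection from $z_l$ near $z_l$, and is constant near each $z_i$ with $i\ne l$. To obtain $\phi_l$, precompose the radial projection with a map collapsing small balls around the other points $z_i$. Since $p<k$,
$$C_0=\max\Big\{1,\ \max_l\int_Q\|\nabla\phi_l\|^p\Big\}<\infty .$$
For a model $f$ put
$$\kappa(f)=E(f;Q\setminus A_f)+C_0E(f;A_f).$$

Given $f$ and $h\in\mathbb N$, divide each active cube into $h^k$ equal cubes. Denote all the resulting cubes by $P_\alpha$. On $P_\alpha$ write $f=\sum_l\delta_{a_l}$ as in (M1), and put $\Sigma_{\alpha,l}=a_l(P_\alpha)$.

Transfer $\phi_l$ and $z_l$ to $P_\alpha$ by translation and dilation, obtaining $\phi_{\alpha,l}$ and $z_{\alpha,l}$. Let $D_{\alpha,l}$ be the cube of small side $s$ centred at $z_{\alpha,l}$. Define
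$$f_h=f\ \text{ outside }A_f,\qquad f_h=\sum_l\delta_{a_l\circ\phi_{\alpha,l}}\ \text{ on }P_\alpha\setminus\bigcup_l{\rm int}\,D_{\alpha,l}.$$
On $\partial D_{\alpha,l}$, the $l$-th branch is a degree one map onto $\partial\Sigma_{\alpha,l}$, and the other branches are constant. Extend $f_h$ to $D_{\alpha,l}$ by Lemma 9, with $\Sigma=\Sigma_{\alpha,l}$.

Then $f_h$ is a model with active cubes $D'_{\alpha,l}$. Indeed, it agrees with $f$ on every $\partial P_\alpha$. On the part of $A_f$ outside the new active cubes its points lie in a null set, so its determinants vanish there.

Outside the cubes $D_{\alpha,l}$, the energy of $f_h$ in $A_f$ is at most $C_0E(f;A_f)$. After rescaling the domain, the boundary data on $D_{\alpha,l}$ do not depend on $s$, so we use rescalings of fixed extensions. For fixed $h$, their total energy is $O(s^{k-p})$. We can therefore choose $s$ so that the cubes $D_{\alpha,l}$ have total volume at most $1/h$ and
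$$\kappa(f_h)\le\kappa(f)+1/h.\tag{9}$$
Outside these cubes $W(f_h,f)\le N\sqrt k/h$. Hence $G_{f_h}\llcorner dx\rightharpoonup G_f\llcorner dx$.

**Step 2: each refinement costs vertical mass.** Fix $L$. Write $dy=dy^1\wedge\dots\wedge dy^k$ and
$$\beta(f)=\inf\big\{|R^{\rm v}\llcorner dy|(U\times\mathbb R^m):R\in\mathcal S(G_f,U,L)\big\}\in[0,L]\cup\{\infty\}.$$
Thus $\beta(f)=\infty$ exactly when $\mathcal S(G_f,U,L)$ is empty. We claim that
$$\liminf_{h\to\infty}\beta(f_h)\ge\beta(f)+\frac1N.\tag{10}$$

Suppose the left side is finite. Along a sequence realizing it, choose almost minimizers $R_h$ of a common degree $d$. By Lemma 8 we may assume $R_h\to R\in\mathcal S(G_f,U,L)$.

Let $\nu=G_f\llcorner dy$. This is a probability measure with $\mathbf p_\#\nu\ll\mathcal L^k$. It is a sum of positive measures of mass $|\Sigma_{\alpha,l}|$ carried by the sets $P_\alpha\times\Sigma_{\alpha,l}$. These sets have diameter at most $\sqrt{2k}/h$.

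By (2), the density of $R_h^{\rm gr}\llcorner dy$ with respect to $R_h\llcorner dx$ is the determinant of the branch of $f_h$ through the given point. It vanishes outside the active cubes of $f_h$.

Over $D'_{\alpha,l}$, *all* branches have the same determinant $|\Sigma_{\alpha,l}|/(N|D'_{\alpha,l}|)$, and $R_h\llcorner dx$ has mass $d\,|D'_{\alpha,l}|$. So, whichever branches $R_h$ uses, $R_h^{\rm gr}\llcorner dy$ is a sum of positive measures of mass $\frac dN|\Sigma_{\alpha,l}|$ carried by the sets $P_\alpha\times\Sigma_{\alpha,l}$. Consequently
$$R_h^{\rm gr}\llcorner dy\rightharpoonup\frac dN\,\nu .$$

On the other hand, $G_f$ has multiplicity one over $A_f$. By (2), $R^{\rm gr}\llcorner dy=\theta_R\nu$ with $\theta_R\in\{0,1\}$ $\nu$-a.e. Since $R_h\llcorner dy\rightharpoonup R\llcorner dy$, subtraction gives
$$R_h^{\rm v}\llcorner dy\rightharpoonup R^{\rm v}\llcorner dy+\Big(\theta_R-\frac dN\Big)\nu .$$
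The two measures on the right are mutually singular, because $R^{\rm v}$ lies over a Lebesgue null set. Also $|\theta_R-d/N|\ge1/N$, because $0<d<N$. Lower semicontinuity of total variation now proves (10).

**Step 3: iteration.** Start from $f^0$ and refine repeatedly. By (9) and (10), at the $i$-th step we can choose $h$ so large that $\kappa$ increases by at most $2^{-i}$, while $\beta$ increases by at least $1/(2N)$ or is infinite.

After finitely many steps $\beta>L$, which forces $\beta=\infty$. The resulting model satisfies $E(f;Q)\le\kappa(f)\le\kappa(f^0)+1$. ∎

**Corollary 11.** For $p\in[k-1,k)$ there is $C_p=C(n,m,N,p)$ with the following property. For every ball $B\subset\mathbb R^n$ of radius $r$ and every $L$, there is a Lipschitz map $w:\mathbb R^n\to\mathcal A_N$, equal to $N\delta_0$ outside $B$, with all points in $\{|y|\le C_pr\}$, such that
$$E(w;B)+\|G_w\|(B\times\mathbb R^m)\le C_pr^n,\qquad\mathcal S(G_w,B,L)=\emptyset .$$

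*Proof.* Since $L$ is arbitrary, translations in $x$ and dilations of $\mathbb R^{n+m}$ reduce the statement to one fixed ball containing $[-1,2]^n$.

Take $f$ from Proposition 10. Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$, and let $\Pi$ be the nearest point projection of $\mathbb R^k$ onto $Q$. Fix a smooth cutoff $\eta$, equal to $1$ on $[0,1]^n$ and supported in $(-1,2)^n$. Let $w(x)$ be $f(\Pi x')$ with all points multiplied by $\eta(x)$.

Outside $Q$, the map $f\circ\Pi$ depends only on $f^0$. The map $(x,y)\mapsto(x,\eta(x)y)$ is Lipschitz on bounded sets. So the bounds on energy and mass follow from Proposition 10 and (8).

Suppose $R\in\mathcal S(G_w,(0,1)^n,L)$. If $n=k$, this contradicts the choice of $f$. If $n>k$, slice $R$ by $x''$ [F, §4.3]. For a.e. $x''$ we obtain an integer rectifiable $k$-cycle in $(0,1)^k\times\mathbb R^m$. With the appropriate orientation, its slice at $x'$ is $R_{(x',x'')}\le f(x')$. The masses of these cycles have average at most $L$. So one of them lies in $\mathcal S(G_f,(0,1)^k,L)$, again a contradiction. ∎

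## 7. Proofs of Theorems 3(b) and 4

**Proof of Theorem 3(b).** Take $p_i\uparrow k$ with $p_i\ge k-1$. Let $B_i$ be the ball with centre $(2^{-i},0,\dots,0)$ and radius $r_i\le2^{-i-2}$, chosen so that $C_{p_i}r_i\le2^{-i}$. These balls are disjoint. On $B_i$ let $f$ be the map of Corollary 11 with $p=p_i$ and $L=i$. Elsewhere put $f=N\delta_0$.

The map $f$ is continuous, and locally Lipschitz outside the origin. Keeping only the first finitely many balls gives Lipschitz maps whose graphs converge in mass to $G_f$. Hence $G_f$ is a positive cycle.

For $p<k$, the $p$-energies on the balls $B_i$ are summable, since $t^p\le1+t^{p_i}$ for large $i$. The same approximation therefore shows that $f\in W^{1,p}_{\rm loc}$.

A closed part over a neighbourhood of the origin would have finite mass $L$ over some ball centred at the origin. For large $i\ge L$, its restriction over $B_i$ would belong to $\mathcal S(G_f,B_i,i)$, which is empty. ∎

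**Proof of Theorem 4.** The cycles having a closed part somewhere form the countable union of the sets
$$\mathcal F(U,L)=\{T\in\mathcal P_N(\Omega):\mathcal S(T,U,L)\ne\emptyset\},$$
where $U\Subset\Omega$ is a rational ball and $L\in\mathbb N$. These sets are closed by Lemma 8. By Baire's theorem it suffices to move any $T$ out of $\mathcal F(U,L)$ by a perturbation of arbitrarily small mass.

*Step 1: making the slices constant on a ball.* Let $\lambda=\mathbf p_\#\|T\|$. Lebesgue almost every point has finite upper $\lambda$-density. After a translation we may therefore assume that $0\in U$ and $\lambda(B_t)\le Kt^n$ for small $t$.

Take small radii $0<\delta<r$ with $\lambda(\partial B_\delta)=\lambda(\partial B_{2r})=0$. Let $\Psi_\delta$ be the radial bi-Lipschitz map that dilates $B_\delta$ onto $B_r$, is the identity outside $B_{2r}$, and is affine in the radius in between. Put $T_\delta=(\Psi_\delta\times{\rm id})_\#T$. This is a positive cycle.

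Over $B_{2r}\setminus B_\delta$, the radial stretch is at most $1$ and the $n-1$ tangential stretches are at most $2r/|x|$. So this region contributes mass at most
$$\int_{B_{2r}}(2r/|x|)^{n-1}\,d\lambda\le CKr^n.$$
The region over $B_\delta$ contributes at most $(r/\delta)^n\lambda(B_\delta)\le Kr^n$. There the components $\Lambda_\xi$ are multiplied only by $(r/\delta)^{n-1}$. Hence $T_\delta$ satisfies $\mu_\xi(B_r)\le Kr^{n-1}\delta$.

Let $T'$ be a subsequential limit as $\delta\to0$. It is a positive cycle equal to $T$ outside $\overline B_{2r}\times\mathbb R^m$, so it has degree $N$. Also $\mathbb M(T'-T)\le CKr^n$. For $T'$ we have $\mu_\xi(B_r)=0$ for all $\xi$. By (3), its slices on $B_r$ equal a constant $\sum_l\delta_{c_l}$.

*Step 2: inserting the obstruction.* For $t<r$ let $Z_l=\pm\partial([\![B_t]\!]\times[\![0,c_l]\!])$. Choose the sign so that $Z_l$ is $[\![B_t]\!]\times(\delta_0-\delta_{c_l})$ plus a vertical current. Its mass is $O(t^{n-1})$.

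Take $w$ from Corollary 11 for $B_t$ and $L$, with $p=k-1$. Put
$$T''=T'+\sum_lZ_l+\big(G_w-N[\![\mathbb R^n]\!]\times\delta_0\big).$$
This cycle has slices $w(x)$ on $B_t$ and $T'_x$ elsewhere. Hence $T''\in\mathcal P_N(\Omega)\setminus\mathcal F(U,L)$. Finally,
$$\mathbb M(T''-T)\le CKr^n+O(t^{n-1}).$$
This is arbitrarily small if we choose first $r$ and then $t$. ∎
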